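\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\mathsf{T}}

\title{A plane curve approach to algebraic constructions of extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Few bipartite graphs have a Tur\'an number of known order, and fewer still have an explicit construction attaining it. Zhang, Xu and Ge proved that the Tur\'an number of the $1$-subdivision of $K_{3,25}$ and the linear Tur\'an number of the $3$-uniform Berge theta hypergraph $\Theta^B_{3,217}$ both have order $n^{4/3}$. Their proofs rest on long resultant computations done by computer. We give short proofs of both theorems that can be checked by hand. We use different constructions, a graph on $\mathrm{SL}_2(\F_p)$ and a hypergraph built from the moment curve, and in each case the main step is to intersect a conic with a cubic in the plane. The constants also improve, from $25$ to $7$ and from $217$ to $25$, and the hypergraph construction works in every uniformity.
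\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free graph on $n$ vertices. The theorem of Erd\H{o}s, Stone and Simonovits \cite{ESi,ESt} determines it asymptotically unless $H$ is bipartite. In the bipartite case there are good upper bounds for many families, such as complete bipartite graphs \cite{KST} and even cycles \cite{BS}, and the usual obstacle is the lower bound. Matching lower bounds have come mainly from two sources.
\begin{enumerate}
\item \textbf{Explicit constructions} over finite fields, as in \cite{ARS,Brown,ERS,Wenger}. These are available only for special graphs, but they give small parameters.
\item \textbf{Random algebraic constructions}, as in \cite{Bukh,BC,Conlon19}. These apply widely, but one parameter of the forbidden graph has to be very large.
\end{enumerate}
Zhang, Xu and Ge \cite{ZXG} replaced the second kind of construction by the first for two forbidden structures. Their verification takes a long case analysis and fourteen MAGMA programs, which suggests the following question.

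\medskip
\textbf{Motivation}: Can the constructions be chosen so that almost no elimination is needed to verify them?
\medskip

The first structure is the $1$-subdivision $K'_{s,t}$, which arises from $K_{s,t}$ by placing one new vertex on every edge. Conlon, Janzer and Lee \cite{CJL} proved that
\begin{equation}\label{eq:upper1}
\ex(n,K'_{s,t})=O(n^{\frac32-\frac1{2s}})\qquad\text{for fixed }2\le s\le t.
\end{equation}
By the work of Bukh and Conlon \cite{BC}, this is tight once $t$ is large in terms of $s$. The next problem was raised in \cite{CJL}.

\begin{problem}\label{prob}
Given $s\ge2$, how large must $t$ be for the bound \eqref{eq:upper1} to be tight?
\end{problem}

For $s=2$, Verstra\"ete and Williford \cite{VW} showed that $t=3$ is enough. For $s=3$, Zhang, Xu and Ge obtained $t=30$ in \cite{ZXG20} and then $t=25$ in \cite{ZXG}. Our first theorem contains these two results.

\begin{theorem}\label{thm:sub}
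For every fixed $t\ge7$, we have $\ex(n,K'_{3,t})=\Theta(n^{4/3})$.
\end{theorem}

The second structure is a hypergraph. A \emph{Berge $3$-path} from $v_0$ to $v_3$ consists of distinct vertices $v_0,v_1,v_2,v_3$ and distinct edges $e_1,e_2,e_3$ with $v_{j-1},v_j\in e_j$. A \emph{Berge theta hypergraph} $\Theta^B_{3,t}$ consists of $t$ such paths with the same ends, whose $2t$ inner vertices and $3t$ edges are all distinct. A hypergraph is \emph{linear} if no pair of vertices lies in two edges. We write $\ex_r^{lin}(n,\Theta^B_{3,t})$ for the largest size of a linear $r$-uniform hypergraph on $n$ vertices with no $\Theta^B_{3,t}$. He and Tait \cite{HT} proved, even without assuming linearity, that
\begin{equation}\label{eq:upper2}
\ex_r^{lin}(n,\Theta^B_{3,t})=O(n^{4/3})\qquad\text{for fixed $r$ and $t$}.
\end{equation}
Zhang, Xu and Ge \cite{ZXG19,ZXG} matched this bound for $r=3$ and $t=217$. We prove the following.

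\begin{theorem}\label{thm:theta}
For fixed $r\ge3$ and $t>8(r^2-3r+3)$, we have $\ex_r^{lin}(n,\Theta^B_{3,t})=\Theta(n^{4/3})$. In particular, this holds for $r=3$ and all $t\ge25$.
\end{theorem}

As in \cite{ZXG}, the upper bounds are quoted and the work lies in the lower bounds. From that paper we keep the general plan of fixing the root vertices and counting solutions, and the device of confining one coordinate to a set that avoids certain linear equations. None of its lemmas or computations is used.

Table~\ref{tab} compares the results. Section~\ref{sec:tool} recalls B\'ezout's theorem for plane curves, our only tool. Theorems~\ref{thm:sub} and~\ref{thm:theta} are proved in Sections~\ref{sec:sub} and~\ref{sec:theta}, and Section~\ref{sec:end} lists some open questions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Lower bound & Zhang, Xu and Ge \cite{ZXG} & This paper\\ \hline
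$\ex(n,K'_{3,t})=\Omega(n^{4/3})$ & $t\ge25$ & $t\ge7$\\
$\ex^{lin}_3(n,\Theta^B_{3,t})=\Omega(n^{4/3})$ & $t\ge217$ & $t\ge25$\\ \hline
Verification & by computer & by hand\\ \hline
\end{tabular}
\caption{Values of $t$ reached by explicit constructions.}\label{tab}
\end{table}

\section{The main tool}\label{sec:tool}

Let $\F$ be a field. We use B\'ezout's theorem in its weakest form; see \cite[Section 5.3]{Fulton}.

\begin{theorem}[B\'ezout]\label{thm:bezout}
Two nonzero coprime polynomials $f,g\in\F[X,Y]$ have at most $\deg f\cdot\deg g$ common zeros in $\F^2$.
\end{theorem}

For the hypergraph we also need the following standard consequence.

\begin{lemma}\label{lem:grad}
Let $f,g\in\F[X,Y]$ have degrees at most $d$ and $e$. Then $f$ and $g$ have at most $de$ common zeros at which their gradients are linearly independent.
\end{lemma}

\begin{proof}
We may assume that $f,g\ne0$. Write $f=hf_1$ and $g=hg_1$ with $f_1,g_1$ coprime. At a zero of $h$, both gradients are multiples of $\nabla h$. So the points in question are common zeros of $f_1$ and $g_1$, and Theorem~\ref{thm:bezout} applies.
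\end{proof}

\section{Construction of $K'_{3,7}$-free graphs}\label{sec:sub}

Let $p$ be an odd prime. For column vectors $u,v\in\F_p^2$, write $[u,v]=\det(u,v)$. We denote a $2\times2$ matrix by a capital letter and its columns by the corresponding small letter, so that $A=(a,a')$, $W=(w,w')$, and so on. Thus $A\in\mathrm{SL}_2(\F_p)$ means that $[a,a']=1$.

Let $T\subseteq\F_p$ be the set of odd integers between $0$ and $p/2$, and put $S=T\times\F_p$. The sum of two elements of $T$ is an even integer strictly between $0$ and $p$. Hence
\begin{equation}\label{eq:sumfree}
a\ne0,\qquad a+b\ne0,\qquad a+b\ne c\qquad\text{for all }a,b,c\in S.
\end{equation}

\begin{construction}
The vertices of $G_p$ are the matrices in $\mathrm{SL}_2(\F_p)$ whose first column lies in $S$. Two distinct vertices $U$ and $A$ are adjacent if
\[
U^{\tr}A=M(s):=\begin{pmatrix}1&-s\\ s&1-s^2\end{pmatrix}\qquad\text{for some }s\in\F_p.
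\]
\end{construction}

Adjacency is symmetric because $M(s)^{\tr}=M(-s)$. Fix a vertex $U$. As $s$ runs through $\F_p$, the matrix $(U^{\tr})^{-1}M(s)$ has determinant $1$, and its first column visits each point of the line
\[
L_U=\{v\in\F_p^2:\ u^{\tr}v=1\}
\]
exactly once. In particular,
\begin{equation}\label{eq:star}
\text{the neighbours of $U$ have distinct first columns, all lying on $L_U$.}
\end{equation}
(So $G_p$ lies over the classical $C_4$-free polarity graph of \cite{Brown,ERS}.) If the second coordinate of $u$ is nonzero, then $L_U$ contains $|T|$ points of $S$, and $U$ has degree at least $|T|-1$. Each nonzero vector is the first column of $p$ matrices in $\mathrm{SL}_2(\F_p)$, and $|T|\ge(p-1)/4$. Therefore $G_p$ has $|T|p^2\le p^3$ vertices and at least $\frac12|T|(|T|-1)p(p-1)=\Omega(p^4)$ edges.

We need two facts about short paths.

\begin{lemma}\label{lem:path4}
If $B,U,A,Z,C$ is a path of length four in $G_p$, then the points $a,b,c$ are distinct and not collinear.
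\end{lemma}

\begin{proof}
By \eqref{eq:star}, $a$ and $b$ are distinct points of $L_U$, and $a$ and $c$ are distinct points of $L_Z$. Applying \eqref{eq:star} to $A$ gives $u\ne z$, so $L_U\ne L_Z$.
\end{proof}

For a vertex $A$, define a quadratic polynomial on the plane by
\[
q_A(v)=2+[a',v]-[a,v]^2 .
\]

\begin{lemma}\label{lem:path2}
If $A$ and $W$ have a common neighbour, then $[a,w']=q_A(w)$.
\end{lemma}

\begin{proof}
Let $U^{\tr}A=M(s)$ and $U^{\tr}W=M(t)$. Multiplication by $U^{\tr}$ preserves determinants, so $[a,w]=t-s$ and
\[
\det(A-W)=\det\begin{pmatrix}0&t-s\\ s-t&t^2-s^2\end{pmatrix}=(t-s)^2=[a,w]^2 .
\]
On the other hand, $\det(A-W)=[a-w,a'-w']=2-[a,w']+[a',w]$.
\end{proof}

Suppose now that $G_p$ contains a copy of $K'_{3,7}$, with branch vertices $A,B,C$ on one side and $W_1,\dots,W_7$ on the other. Any two of $A,B,C$ are joined by a path of length four. Any two of the $W_i$ are joined by such a path with middle vertex $A$, and by one with middle vertex $B$. Lemma~\ref{lem:path4} therefore gives the following.
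\begin{itemize}
\item[(i)] The points $a,b,c$ are distinct, and the points $w_1,\dots,w_7$ are distinct.
\item[(ii)] A line through $a$ or through $b$ contains at most one $w_i$.
\end{itemize}
By Lemma~\ref{lem:path2}, for every $i$ we also have
\begin{equation}\label{eq:three}
[a,w_i']=q_A(w_i),\qquad [b,w_i']=q_B(w_i),\qquad [c,w_i']=q_C(w_i).
\end{equation}
These equations are linear in $w_i'$, so $w_i'$ is easily eliminated. There are two cases.

\subsection{The vectors $a,b,c$ span a line}\label{sub:line}

Write $b=\lambda a$ and $c=\mu a$. By (i) and \eqref{eq:sumfree}, we have $\lambda\ne\mu$ and $\lambda,\mu\notin\{0,1,-1\}$. Take $X=[a,v]$ and $Y=[a',v]$ as coordinates of a point $v$ in the plane. Since $[b,b']=1$, we have $b'=\lambda^{-1}a'+\rho a$ for some $\rho\in\F_p$. By \eqref{eq:three}, every $w_i$ is a zero of
\[
q_B-\lambda q_A=(\lambda^{-1}-\lambda)Y+(\lambda-\lambda^2)X^2+\rho X+2(1-\lambda).
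\]
So every $w_i$ lies on a parabola $Y=P(X)$ with $P(0)=-2\lambda/(1+\lambda)$. Using $C$ in place of $B$, every $w_i$ lies on a parabola $Y=Q(X)$ with $Q(0)=-2\mu/(1+\mu)$. As $\lambda\ne\mu$, the polynomial $P-Q$ is nonzero, and its degree is at most two. Hence there are at most two points $w_i$, contrary to (i).

\subsection{The vectors $a,b,c$ span the plane}\label{sub:plane}

After relabelling $A,B,C$, we may assume that $\delta:=[a,b]\ne0$. Write $c=\alpha a+\beta b$, take $X=[a,v]$ and $Y=[b,v]$ as coordinates, and put
\[
f=q_C-\alpha q_A-\beta q_B,\qquad g=Xq_B-Yq_A-\delta .
\]
By \eqref{eq:three} and the product rule for determinants,
\begin{align*}
f(w_i)&=[c-\alpha a-\beta b,\,w_i']=0,\\
g(w_i)&=[a,w_i][b,w_i']-[b,w_i][a,w_i']-\delta=[a,b][w_i,w_i']-\delta=0 .
\end{align*}
The quadratic part of $f$ and the cubic part of $g$ are
\[
f_2=\alpha X^2+\beta Y^2-(\alpha X+\beta Y)^2,\qquad g_3=XY(X-Y).
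\]

\begin{claim}\label{cl:conic}
The polynomial $f$ has degree two and does not divide $g$.
\end{claim}

\begin{proof}
Otherwise $f_2$ is zero or divides $g_3$. Either way, $f_2$ vanishes at two of the points $(1,0)$, $(0,1)$, $(1,1)$. Its values there are $x-x^2$ for $x=\alpha,\beta,\alpha+\beta$ respectively, so two of these three numbers lie in $\{0,1\}$. This forces $c\in\{0,\,a,\,b,\,a+b,\,a-b,\,b-a\}$, contrary to (i) and \eqref{eq:sumfree}.
\end{proof}

\begin{claim}\label{cl:line}
If $h$ is a factor of $g$ of degree one, then the line $h=0$ passes through $a$ or $b$.
\end{claim}

\begin{proof}
The line is not parallel to both $a$ and $b$, so it contains a point of the form $\lambda a$ or $\lambda b$. Since $q_A(\lambda a)=q_B(\lambda b)=2-\lambda$, we have
\[
g(\lambda a)=g(\lambda b)=\lambda\delta(2-\lambda)-\delta=-\delta(\lambda-1)^2 .
\]
Hence $\lambda=1$.
\end{proof}

By Claim~\ref{cl:conic}, the greatest common divisor $h$ of $f$ and $g$ has degree at most one. If $h$ is constant, Theorem~\ref{thm:bezout} allows at most $2\cdot3=6$ points $w_i$. If $\deg h=1$, then at most one $w_i$ lies on the line $h=0$, by Claim~\ref{cl:line} and (ii). The others are common zeros of the coprime polynomials $f/h$ and $g/h$, so there are at most $1+1\cdot2=3$ points in all. Both outcomes contradict (i).

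\subsection{Proof of Theorem~\ref{thm:sub}}

Subsections~\ref{sub:line} and~\ref{sub:plane} show that $G_p$ contains no $K'_{3,7}$, and hence no $K'_{3,t}$ with $t\ge7$. For large $n$, Bertrand's postulate gives an odd prime $p$ with $\frac12n^{1/3}\le p\le n^{1/3}$. Adding isolated vertices to $G_p$ yields $\ex(n,K'_{3,t})=\Omega(n^{4/3})$. The upper bound is \eqref{eq:upper1}. \qed

\section{Construction of $\Theta^B_{3,t}$-free linear hypergraphs}\label{sec:theta}

Our edges have the form $\{z+\lambda_1a,\dots,z+\lambda_ra\}$. This pattern goes back to Ruzsa and Szemer\'edi \cite{RS}, and Timmons and Verstra\"ete \cite{TV} used it with Sidon-type sets to avoid short cycles. We let $a$ range over the moment curve, which also underlies Wenger's graphs \cite{Conlon21,Wenger}.

Fix $r\ge3$ and a prime $p>2^{r+1}$. Put $\lambda_i=2^i\in\F_p$ for $1\le i\le r$. These elements are distinct, and by the uniqueness of binary expansions,
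\begin{equation}\label{eq:sidon}
\lambda_i+\lambda_k=\lambda_j+\lambda_l\quad\text{implies}\quad j\in\{i,k\}.
\end{equation}

\begin{construction}
Let $\gamma(s)=(s,s^2,s^3)$. The hypergraph $\mathcal H_p$ has vertex set $\F_p^3\times\{1,\dots,r\}$ and edges
\[
e(z,s)=\{(z+\lambda_i\gamma(s),\,i):\ 1\le i\le r\},\qquad z\in\F_p^3,\ s\in\F_p .
\]
We call $s$ the \emph{label} of $e(z,s)$.
\end{construction}

\begin{proposition}\label{prop:linear}
The hypergraph $\mathcal H_p$ is linear and has $p^4$ edges. Each vertex lies in exactly one edge with a given label.
\end{proposition}

\begin{proof}
A vertex $(x,i)\in e(z,s)$ and the label $s$ determine $z$. If $(y,j)$ is another vertex of $e(z,s)$, then $y-x=(\lambda_j-\lambda_i)\gamma(s)$, and the first coordinate of this equation determines $s$.
\end{proof}

\subsection{Counting Berge $3$-paths}

We begin with a classical bound for systems of power sums.

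\begin{lemma}\label{lem:power}
Let $m\in\{2,3\}$, let $\mu_1,\dots,\mu_m\in\F_p^*$, and let $c_1,\dots,c_m\in\F_p$. The system
\[
\mu_1s_1^k+\dots+\mu_ms_m^k=c_k\qquad(1\le k\le m)
\]
has at most $m!$ solutions in which $s_1,\dots,s_m$ are distinct.
\end{lemma}

\begin{proof}
For $m=2$, the equations have degrees $1$ and $2$ and Jacobian determinant $2\mu_1\mu_2(s_2-s_1)$. For $m=3$, use the first equation to eliminate $s_3$, so that $\partial s_3/\partial s_j=-\mu_j/\mu_3$. This leaves two equations in $s_1,s_2$ of degrees at most $2$ and $3$, with Jacobian determinant
\[
\det\begin{pmatrix}2\mu_1(s_1-s_3)&2\mu_2(s_2-s_3)\\ 3\mu_1(s_1^2-s_3^2)&3\mu_2(s_2^2-s_3^2)\end{pmatrix}
=6\mu_1\mu_2(s_1-s_3)(s_2-s_3)(s_2-s_1).
\]
As $p>3$, both determinants are nonzero when the $s_j$ are distinct. Now apply Lemma~\ref{lem:grad}.
\end{proof}

The \emph{type} of a Berge $3$-path with vertices $v_j=(x_j,i_j)$, $0\le j\le3$, is the sequence $(i_0,i_1,i_2,i_3)$. Consecutive terms of a type are different.

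\begin{lemma}\label{lem:type}
There are at most $8$ Berge $3$-paths of any one type from $v_0$ to $v_3$.
\end{lemma}

\begin{proof}
Let $s_1,s_2,s_3$ be the labels of the edges of such a path. By Proposition~\ref{prop:linear}, they determine the path, and $s_2\notin\{s_1,s_3\}$. With $\mu_j=\lambda_{i_j}-\lambda_{i_{j-1}}\ne0$, we have
\[
\mu_1\gamma(s_1)+\mu_2\gamma(s_2)+\mu_3\gamma(s_3)=x_3-x_0 .
\]
By Lemma~\ref{lem:power} with $m=3$, at most $6$ paths have $s_1\ne s_3$. The other paths satisfy
\[
(\mu_1+\mu_3)\gamma(s_1)+\mu_2\gamma(s_2)=x_3-x_0 .
\]
Here $\mu_1+\mu_3=\lambda_{i_1}+\lambda_{i_3}-\lambda_{i_0}-\lambda_{i_2}$ is nonzero by \eqref{eq:sidon}, because $i_1\notin\{i_0,i_2\}$. Lemma~\ref{lem:power} with $m=2$, applied to the first two coordinates, shows that there are at most $2$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:theta}}

Fix $v_0$ and $v_3$. There are $(r-1)^2$ pairs $(i_1,i_2)$ with $i_1\ne i_0$ and $i_2\ne i_3$, and at least $r-2$ of them have $i_1=i_2$. So at most $r^2-3r+3$ types occur. By Lemma~\ref{lem:type}, at most $8(r^2-3r+3)$ Berge $3$-paths lead from $v_0$ to $v_3$. Thus $\mathcal H_p$ contains no $\Theta^B_{3,t}$ for any larger $t$. It is linear, with $rp^3$ vertices and $p^4$ edges. For large $n$, choose a prime $p$ with $\frac12(n/r)^{1/3}\le p\le(n/r)^{1/3}$ and add isolated vertices. This gives the lower bound, and the upper bound is \eqref{eq:upper2}. \qed

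\section{Concluding remarks}\label{sec:end}

The graph $K'_{3,2}=K'_{2,3}$ has Tur\'an number $O(n^{5/4})$ by \eqref{eq:upper1}. Together with Theorem~\ref{thm:sub}, this places the answer to Problem~\ref{prob} for $s=3$ between $3$ and $7$. We do not know its exact value, and in particular whether $\ex(n,K'_{3,3})$ has order $n^{4/3}$. The constant in Theorem~\ref{thm:theta} has not been optimized.

The graph $G_p$ is easy to analyse because the condition in Lemma~\ref{lem:path2} is linear in one column of $W$ and only quadratic in the other. It would be interesting to know whether larger matrix groups give comparable constructions for $s\ge4$.

\end{document}
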